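\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremb1}{Theorem B1}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\tF}{\operatorname{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tor}{\operatorname{Tor}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Soluble groups and $3$-tameness]
{On soluble groups of type $\tF_3$ whose geometric invariants are not $3$-tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Bieri, Neumann and Strebel, a finitely presented soluble group has
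a $2$-tame invariant $\Sigma^c$, and its metabelian quotients are finitely
presented. We show that both statements fail one dimension higher. There is a
soluble group of type $\tF_3$ with a metabelian quotient not of type $\FP_3$, and
every finite $2$-tame set of rational points is a section of $\Sigma^c$ for some
soluble group of type $\tF_3$. The examples come from a Rips construction with
soluble kernel: every finitely presented linear group in characteristic $2$ is
the quotient of a group of type $\tF_3$ by a finitely generated soluble normal
subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of results; tameness beyond metabelian groups}

Let $G$ be a finitely generated group. The non-zero homomorphisms $G\to\R$, taken
up to positive multiples, form a sphere $S(G)$. We write $\Sigma^c(G)$ for the
complement in $S(G)$ of the Bieri--Neumann--Strebel invariant \cite{BNS}. A
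subset of a sphere is \emph{$m$-tame} when any $m$ of its points, repetitions
allowed, lie in a common open hemisphere. The geometry of such sets is studied by
Bieri, Kropholler and Owens \cite{BKO}. Their motivation is the
$\FP_m$-conjecture of Bieri and Groves \cite{BG}, according to which a finitely
generated metabelian group has type $\FP_m$ exactly when $\Sigma^c$ is $m$-tame.

When $m=2$, tameness is necessary far beyond the metabelian case. If $G$ is
finitely presented and has no non-abelian free subgroup, then $\Sigma^c(G)$ is
$2$-tame and all metabelian quotients of $G$ are finitely presented
\cite{BS,BNS}. Kochloukova \cite{Ko2} strengthened this by showing that the arc
between two points of $\Sigma^c(G)$ misses the second invariant $\Sigma^2(G)$. At
the other extreme, soluble groups of type $\FP_\infty$ are constructible by
Kropholler's theorem \cite{Kr}, so their metabelian quotients have type
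$\FP_\infty$. For every $m$, tameness is necessary for type $\FP_m$ among split
metabelian groups and among metabelian groups with torsion derived subgroup
\cite{Ko1}. All this suggests that a soluble group of type $\tF_m$ should have
$m$-tame $\Sigma^c$ and metabelian quotients of type $\FP_m$. Our first theorem
refutes both statements for $m=3$.

Recall Baumslag's group \cite{Ba} in its characteristic $2$ form,
\[\mathcal B=\F_2[x^{\pm1},(1+x)^{-1}]\rtimes\langle x,1+x\rangle .\]
The set $\Sigma^c(\mathcal B)$ consists of the valuations at $0$, $1$ and
$\infty$, whose sum is zero. So $\mathcal B$ is finitely presented but not of
type $\FP_3$ \cite{BS,BG}.

\begin{theorema}\leavevmode
\begin{itemize}
\item[\textbf{A1}] There is a soluble group $G$ of type $\tF_3$ which maps onto
$\mathcal B$. The set $\Sigma^c(G)$ is not $3$-tame.
\item[\textbf{A2}] Let $U$ be any finite $2$-tame set of rational points of
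$S^{n-1}=S(\Z^n)$. There is a soluble group $G$ of type $\tF_3$ with an
epimorphism to $\Z^n$ such that $\Sigma^c(G)\cap S^{n-1}=U$.
\end{itemize}
In both cases $G$ has derived length at most $6$.
\end{theorema}

Rips' construction \cite{Ri} covers any finitely presented group, with finitely
generated kernel, by a group having a finite classifying space. Its kernels
contain free subgroups. Theorem A rests on a version with soluble kernel.

\begin{theoremb}
Let $Q$ be a finitely generated subgroup of $\GL_r(\K)$, where $\K$ is a field of
characteristic $2$.
\begin{itemize}
\item[\textbf{B1}] $Q$ acts on a soluble group $H$ of type $\tF_3$ and derived
length at most $4$ whose centre contains $\Z Q$ as a submodule.
\item[\textbf{B2}] If $Q$ is finitely presented, there is an exact sequence
$1\to N\to G\to Q\to1$ in which $G$ has type $\tF_3$ and $N$ is finitely
generated and soluble of derived length at most $4$.
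\end{itemize}
\end{theoremb}

Section 2 deduces the other statements from B1, using the centre of $H$ to kill
the second homotopy group of a presentation complex. Soluble groups of type
$\tF_m$ with infinitely generated centre go back to Abels and Abels--Brown
\cite{Ab,AB}. The difficulty here is to make $Q$ act regularly on part of the
centre. We do this with groups of locally constant functions on a Cantor set,
acted on by signs which are polynomials of bounded degree. Their finiteness
properties are established in Sections 3--5, and $H$ is assembled from them in
Section 6.

A space has \emph{type $\tF_m$} if it is homotopy equivalent to a CW complex with
finite $m$-skeleton, and a group $G$ has type $\tF_m$ if its classifying space
$BG$ does. We use three standard facts. For the first two see
\cite[Chapters 4, 6 and 7]{Ge}.
\begin{itemize}
\item[(F1)] The target of an $m$-connected map has type $\tF_m$ if the source
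does.
\item[(F2)] The total space of a fibration has type $\tF_m$ if base and fibre do.
The realization of a simplicial space has type $\tF_m$ if its $j$th term has type
$\tF_{m-j}$ for each $j\le m$.
\item[(F3)] For $G$ of type $\tF_m$ there is an open set
$\Sigma^m(G)\subseteq S(G)$ such that a non-zero $\chi\colon G\to\Z$ has kernel
of type $\tF_m$ if and only if both $\chi$ and $-\chi$ lie in $\Sigma^m(G)$. See
\cite{BR,Re} or \cite[\S1.3]{BGK}.
\end{itemize}

\section{Covering finitely presented groups by groups of type $\tF_3$}

\begin{proposition}\label{cover}
Let $Q$ have a finite presentation with $l$ relators. Suppose that $Q$ acts on a
group $H$ of type $\tF_3$ whose centre contains $(\Z Q)^l$ as a submodule. Then
there is an exact sequence $1\to N\to G\to Q\to1$ with $G$ of type $\tF_3$ and
$N$ a quotient of $H$.
\end{proposition}

\begin{proof}
Write the presentation as $Q=F/R$ and let $X$ be its $2$-complex. The cellular
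chains of the universal cover give an exact sequence of $Q$-modules
\[0\to\pi_2X\to C\xrightarrow{\ \partial\ }R/R'\to0,\qquad C=(\Z Q)^l .\]
Regard $C$ as a central subgroup of $H$ and let $F/R'$ act on $H$ through $Q$.
The subgroup $D=\{(c^{-1},\partial c):c\in C\}$ of $H\rtimes F/R'$ is centralized
by $H$ and normalized by $F/R'$. Put
\[G=(H\rtimes F/R')/D .\]
The map $H\to G$ has kernel $\pi_2X$ and cokernel $Q$. Let $N$ be its image.

Since $D$ centralizes $H$, conjugation defines an action of $G$ on $H$ which makes
$H\to G$ a crossed module. Its classifying space $W$ has $\pi_1W=Q$,
$\pi_2W=\pi_2X$ and no higher homotopy groups, and there is a fibration sequence
$BH\to BG\to W$ \cite{Lo}.

The Hurewicz map $\pi_2(X,X^{(1)})\to C$ and the natural map $F\to G$ form a
morphism of crossed modules from $\pi_2(X,X^{(1)})\to F$ to $H\to G$. It is
bijective on kernels and on cokernels. The first crossed module represents the
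second Postnikov stage of $X$ \cite{MW,Lo}, so we obtain a map $X\to W$ which is
bijective on $\pi_1$ and $\pi_2$. As $\pi_3W=0$, this map is $3$-connected. Thus
$W$ has type $\tF_3$ by (F1), and so does $BG$ by (F2).
\end{proof}

Theorem B2 follows on applying this to the $l$th direct power of the group in
Theorem B1.

\begin{proof}[Proof of Theorem A from Theorem B2]
If $G\to Q$ is onto with finitely generated kernel, then
$\Sigma^c(G)\cap S(Q)=\Sigma^c(Q)$. Since $\mathcal B$ embeds in
$\GL_2(\F_2(x))$, this proves A1.

For A2, represent the points of $U$ by epimorphisms
$\chi_1,\dots,\chi_l\colon\Z^n\to\Z$. Let $\Lambda_0$ be the ring obtained from
$\F_2[x]$ by inverting $x$, $1+x$ and $1+x+x^2$. Form
$Q=\Lambda_0^l\rtimes(\Z^n\times\Z^l\times\Z^l)$, where $(t,a,b)$ multiplies the
$i$th summand by
\[x^{\chi_i(t)}(1+x)^{a_i}(1+x+x^2)^{b_i}.\]
This group is linear in characteristic $2$: use a $2\times2$ block for each
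summand and a faithful diagonal block for $\Z^n$. By the description of the
invariant in terms of valuations \cite{BS2}, the set $\Sigma^c(Q)$ consists of
the characters $\chi_i$, $a_i$, $b_i$ and $-\chi_i-a_i-2b_i$. It meets $S^{n-1}$
in $U$ and contains no antipodal pair. So $Q$ is finitely presented \cite{BS} and
Theorem B2 applies.
\end{proof}

\section{Approximating direct powers by products of free products}

From now on $m$ is $2$ or $3$. We borrow the language of cubical diagrams from
Goodwillie \cite{Go}. A \emph{cube} is a diagram indexed by the subsets of a
finite set. A cube of spaces is \emph{$m$-cocartesian} if the map from the
homotopy colimit over the proper subsets to the last vertex is $m$-connected. For
a cube of chain complexes, the cone of the corresponding map is the \emph{total
cofibre}. We call the cube \emph{$m$-acyclic} if its total cofibre has no homology
in degrees $\le m$.

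\begin{definition}
Let $M$ be a finite elementary abelian $2$-group acting on a nilpotent group $A$.
The pair $(A,M)$ is \emph{$m$-admissible} if, for $1\le i\le m$, the group
$H_i(A;\Z)$ is a $\Z[\frac12]$-module in which $M$ fixes only $0$.
\end{definition}

Fix an $m$-admissible pair, an integer $\nu\ge1$ and a finite set $J$.

\begin{notation}
Let $\Omega=\F_2^J$, with coordinates $x_i$. A \emph{face} of $\Omega$ is a subset
defined by prescribing some of the coordinates, and a \emph{facet} is defined by
prescribing one. For a face $c$, let $\Phi_c$ be the group of polynomial maps
$c\to M$ of degree at most $\nu$. It is a direct sum of copies of $M$, one for
each squarefree monomial of degree at most $\nu$ in the free coordinates of $c$.
Identify $M$ with the constants and put
\[L_c=\ker\bigl((A\rtimes M)*_M\Phi_c\to\Phi_c\bigr).\]
Thus $L_c$ is the free product of the conjugates
$A_\varphi=\varphi A\varphi^{-1}$, for $\varphi\in\Phi_c/M$. Restriction of
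polynomials gives homomorphisms $L_c\to L_{c'}$ for $c'\subseteq c$. If $c$ is a
point then $L_c=A$.

For $\sigma\subseteq J$, let $\Omega/\sigma$ be the partition of $\Omega$ into
faces according to the coordinates in $\sigma$, and let
$L_\sigma=\prod_{c\in\Omega/\sigma}L_c$. These groups form a cube whose last
vertex is $L_J=A^\Omega$.
\end{notation}

\begin{lemma}[The Key Lemma]\label{key}
The map $\hocolim_{|\sigma|\le6}BL_\sigma\to BA^\Omega$ is $m$-connected.
\end{lemma}

The bound $6$ is independent of $J$. We prepare for the proof with three lemmas.

\begin{lemma}\label{onto}
All the maps $L_\sigma\to L_{\sigma'}$ and $L_c\to A^c$ are surjective.
\end{lemma}

\begin{proof}
The subgroups $\{(a,\mu a):a\in A\}$, for $\mu\in M$, generate $A\times A$. Indeed
$H_1(A)$ has no $M$-coinvariants, so they generate the abelianization, and
$A\times A$ is nilpotent.

Let the coordinate $x_i$ cut a face $c$ into $c_0$ and $c_1$. If
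$\varphi\in\Phi_c$ does not involve $x_i$, it follows that the images of the
groups $A_{\varphi+x_i\mu}$ generate $A_\varphi\times A_\varphi$ in
$L_{c_0}\times L_{c_1}$. Hence $L_c\to L_{c_0}\times L_{c_1}$ is onto. Now
iterate.
\end{proof}

Let $K_c$ be the kernel of $L_c\to A^c$. It meets the conjugates of the free
factors trivially, so it is a free group. Let $R_c$ be its abelianization.

A \emph{presheaf} will mean an assignment of abelian groups to faces, with
compatible restriction maps to subfaces. For example $R$ is a presheaf. The
\emph{elementary} presheaf given by a face $d$ and an abelian group $W$ has value
$W$ on the faces containing $d$, with identity maps between these, and is zero
elsewhere. A complex of presheaves is \emph{good} if, up to quasi-isomorphism, it
is built by finitely many extensions from elementary presheaves placed in
non-negative degrees and from complexes with no homology in degrees $\le m$.

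\begin{lemma}\label{good}
The complex consisting of $R$ in degree $1$ is good.
\end{lemma}

\begin{proof}
Write $\Delta(\cdot)$ for augmentation ideals. There is a natural exact sequence
\[0\to R_c\to F_c\to\Delta(A^c)\to0,\qquad F_c=\Z[A^c]\otimes_{L_c}\Delta(L_c).\]
It suffices to prove that $c\mapsto\Delta(A^c)$ is good, and that $F$ is good when
placed in degree $1$.

For $S\subseteq\Omega$ put $\Delta_S=\bigotimes_{\omega\in S}\Delta(A)$. Then
$\Z[A^c]=\bigoplus_{S\subseteq c}\Delta_S$, and restriction to $c'$ kills the
summands with $S\not\subseteq c'$. Each non-empty $S$ therefore contributes an
elementary presheaf, given by the smallest face $d$ containing $S$. This deals
with $\Delta(A^c)$.

The sums $\bigoplus_{|S|\ge j}\Delta_S$ filter $\Z[A^c]$ by ideals. In the graded
module, $A^c$ acts on $\Delta_S$ through $A^S$. Also
\[\Tor_i^{L_c}(\Z[A^c],\Delta(L_c))=H_{i+1}(K_c)=0\qquad(i\ge1).\]
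Hence $F$ is built by extensions from the complexes $D^S$, where $D^S_c$ is the
derived tensor product $\Delta_S\otimes^{\mathbf L}_{L_c}\Delta(L_c)$ if
$S\subseteq c$, and is zero otherwise. Since $L_c$ is a free product,
\[H_i(D^S_c)=\bigoplus_{\varphi\in\Phi_c/M}
\Tor_i^{A_\varphi}(\Delta_S,\Delta(A_\varphi))\qquad(S\subseteq c).\]
We finish by showing that $H_i(D^S)$ is a finite direct sum of elementary
presheaves for each $i<m$.

Suppose that $S\ne\varnothing$ and let $d$ be as above. Translate coordinates so
that $0\in d$. For $c\supseteq d$ we have $\Phi_c=\Phi_d\oplus\Phi'_c$, where
$\Phi'_c$ is the sum of the copies of $M$ belonging to monomials which vanish on
$d$. The action of $A_\varphi$ on $\Delta_S$ depends only on $\varphi|_d$, so
\[H_i(D^S_c)=\Z[\Phi'_c]\otimes H_i(D^S_d),\]
naturally in $c$. Expand $\Z[\Phi'_c]$ as a tensor product of copies of
$\Z\oplus\Delta(M)$. This gives one summand for each set of monomials. The
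summand is present exactly when $c$ contains $d$ and all variables in those
monomials are free on $c$. So it is elementary.

Suppose that $S=\varnothing$. Then $H_i(D^S_c)=\Z\Phi_c\otimes_MH_{i+1}(A)$. By
admissibility, the value at $\Omega$ is a direct sum of eigenspaces $W_\xi$ for
characters $\xi\colon\Phi_\Omega\to\{\pm1\}$ which are non-trivial on $M$. The
value at $c$ is the sum of those $W_\xi$ for which $\xi$ factors through
$\Phi_c$.

The kernel of $\Phi_\Omega\to\Phi_c$ is the sum of the corresponding kernels for
the facets containing $c$. Moreover $\xi$ cannot factor through two opposite
facets, because $\mu=x_j\mu+(1+x_j)\mu$ for $\mu\in M$. So the facets through
which $\xi$ factors intersect in a face $d_\xi$, and $\xi$ factors through
$\Phi_c$ exactly when $c\supseteq d_\xi$. Each $\xi$ thus contributes an
elementary presheaf.
\end{proof}

For complexes of presheaves $P^1,\dots,P^j$, define
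\[\mathcal T_\sigma(P^1,\dots,P^j)=\bigoplus_{(c_1,\dots,c_j)}
P^1_{c_1}\otimes^{\mathbf L}_\Z\dots\otimes^{\mathbf L}_\Z P^j_{c_j},\]
where the sum is over tuples of \emph{distinct} faces in $\Omega/\sigma$.
Restricting from each face to all of its parts makes this a cube in $\sigma$.

\begin{lemma}\label{acyclic}
Let $1\le j\le3$, let $P^1,\dots,P^j$ be good, and let $\tau\subseteq J$ with
$|\tau|\ge7$. Then the cube $\mathcal T_\sigma(P^1,\dots,P^j)$,
$\sigma\subseteq\tau$, is $m$-acyclic.
\end{lemma}

\begin{proof}
The construction is exact in each variable, and the claim is clear if some $P^a$
has no homology in degrees $\le m$. We may therefore take each $P^a$ to be
elementary, given by $d_a$ and $W_a$, and placed in degree $0$.

Let $\delta\subseteq\tau$ consist of the coordinates which are constant on every
$d_a$. For $a<b$, let $\delta_{ab}\subseteq\delta$ consist of those which
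distinguish $d_a$ from $d_b$. Our cube is the tensor product of
$W_1\otimes^{\mathbf L}\dots\otimes^{\mathbf L}W_j$ with a cube $\mathcal U$. Here
$\mathcal U_\sigma=\Z$ if $\sigma$ lies in $\delta$ and meets every
$\delta_{ab}$, and $\mathcal U_\sigma=0$ otherwise.

For $\eta\subseteq\tau$, let $\Z_\eta$ be the cube which is $\Z$ on the subsets of
$\eta$ and zero elsewhere. Its total cofibre is acyclic if $\eta\ne\varnothing$,
and is $\Z$ in degree $|\tau|$ if $\eta=\varnothing$. Inclusion and exclusion
gives an exact sequence
\[0\to\mathcal U\to\Z_\delta\to\bigoplus_{a<b}\Z_{\delta\smallsetminus\delta_{ab}}
\to\cdots\]
with at most $\binom j2\le3$ terms after $\Z_\delta$. So the total cofibre of
$\mathcal U$ has homology only in degrees at least $|\tau|-3>m$.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
Put $K_\sigma=\prod_{c\in\Omega/\sigma}K_c$. By Lemma \ref{onto}, the homotopy
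fibre of our map is $Z=\hocolim_{|\sigma|\le6}BK_\sigma$. We must show that $Z$ is
$(m-1)$-connected.

Let $|\tau|\ge7$. The $K_c$ are free, so for $j\ge1$ the cross product identifies
$H_j(K_\sigma)$ with the coinvariants of the symmetric group acting, with signs,
on the $j$-variable group $\mathcal T_\sigma(R,\dots,R)$. That group is an induced
module because the faces in each tuple are distinct. Hence passing to
coinvariants preserves the connectivity of the total cofibre. By Lemmas
\ref{good} and \ref{acyclic}, the cube $H_j(K_\sigma)$, $\sigma\subseteq\tau$, is
$(m-j)$-acyclic for $1\le j\le m$. The cube $H_0(K_\sigma)$ is constant. It
follows that the cube of chain complexes $C_*(K_\sigma)$, $\sigma\subseteq\tau$,
is $m$-acyclic.

Adjoin the sets $\tau$ with $|\tau|\ge7$ to the indexing poset in order of size.
No step changes the homology of the homotopy colimit in degrees below $m$. At the
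end it is equivalent to $BK_J$, a point. Thus $\widetilde H_i(Z)=0$ for $i<m$.

In particular $K=\pi_1Z$ is perfect, and it remains to prove that $K$ is
nilpotent. We have $K=\ker(\bar L\to A^\Omega)$, where $\bar L$ is the colimit of
the $L_\sigma$ with $|\sigma|\le6$. By Lemma \ref{onto}, each of these groups maps
onto $\bar L$. For a facet $c$ defined by $x_i$, let $\bar L_c$ be the image of
the direct factor $L_c$ of $L_{\{i\}}$. If $c$ and $c'$ are opposite facets, then
$\bar L_c$ and $\bar L_{c'}$ commute and generate $\bar L$. So they are normal
and their intersection is central.

For $\omega\in\Omega$, let $N_\omega$ be the product of the $\bar L_c$ over the
facets not containing $\omega$. The map $L_\Omega\to\bar L/N_\omega$ factors
through restriction to each facet containing $\omega$. A polynomial vanishing at
$\omega$ is a sum of polynomials, of no larger degree, each vanishing on such a
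facet. So the image of $\varphi a\varphi^{-1}$ depends only on $a$ and
$\varphi(\omega)$, and the map factors through evaluation at $\omega$. Therefore
$K\le N_\omega$ for every $\omega$.

Expanding the iterated commutator of all the $N_\omega$, we find that the term
$\gamma_{|\Omega|}(K)$ of the lower central series lies in a product of subgroups
$\bigcap_\omega\bar L_{c(\omega)}$, where $c(\omega)$ is a facet not containing
$\omega$. The facets $c(\omega)$ have empty intersection, so two of them are
opposite. Each of these subgroups is therefore central, and $K$ is nilpotent.
\end{proof}

\section{Groups of functions with polynomial signs}

Let $(A,M)$ be $m$-admissible. For a finite $\F_2$-vector space $Y$, let $A(Y)$ be
the group of all functions from the dual space $Y^*$ to $A$. Let $\Phi^\nu(Y)$ be
the group of polynomial maps $Y^*\to M$ of degree at most $\nu$, acting pointwise
on $A(Y)$. Put
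\[\Gamma^\nu(Y)=A(Y)\rtimes\Phi^\nu(Y),\qquad\Gamma(Y)=\Gamma^{25}(Y).\]
These are covariant functors of $Y$. We extend them to all $\F_2$-vector spaces
by direct limits, so that $A(Y)$ consists of the locally constant functions on the
compact space $Y^*$.

\begin{proposition}\label{cubes}
If $Y=Y_0\oplus Y_1\oplus\dots\oplus Y_{140}$, then the cube
\[\rho\mapsto B\Gamma\Bigl(Y_0\oplus\bigoplus_{i\in\rho}Y_i\Bigr),
\qquad\rho\subseteq\{1,\dots,140\},\]
is $m$-cocartesian.
\end{proposition}

Direct limits and composites of $m$-cocartesian cubes are $m$-cocartesian. So we
may assume that $Y$ is finite and that each $Y_i$ with $i\ge1$ is a line. Choose
coordinates accordingly, indexed by $J=J_0\sqcup I$. For $\rho\subseteq I$, write
\[\Gamma^\nu_\rho=A^{\Omega_\rho}\rtimes\Phi^\nu_\rho,\qquad
\Omega_\rho=\F_2^{J_0\cup\rho}.\]

We first show that raising the degree by $6$ factors through a cube with the
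required property. For other uses of factorization to improve finiteness
properties, see \cite{Ku,LS}.

\begin{lemma}\label{factor}
For $\nu\ge1$, any finite $J_0$ and $|I|>3\nu+6$, there is a commutative square of
cubes
\[\begin{array}{ccc}
X_\rho&\longrightarrow&X'_\rho\\
\downarrow&&\downarrow\\
B\Gamma^\nu_\rho&\longrightarrow&B\Gamma^{\nu+6}_\rho
\end{array}\]
in which the left-hand map is $m$-connected for each $\rho$ and $X'$ is
$m$-cocartesian. Consequently the bottom map induces zero on the homology of total
cofibres in degrees $\le m$, with coefficients in any
$\Gamma^{\nu+6}_I$-module.
\end{lemma}

\begin{proof}
Let $\sigma$ range over the subsets of $J_0\cup\rho$ with $|\sigma|\le6$. Let
$L_{\sigma,\rho}$ be the group $L_\sigma$ of Section 3 formed from $\Omega_\rho$
and $\nu$, and put $\Psi_{\sigma,\rho}=\prod_{c\in\Omega_\rho/\sigma}\Phi_c$. The
indicator function of each face $c$ has degree at most $6$, so
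\[\Phi^\nu_\rho\le\Psi_{\sigma,\rho}\le\Phi^{\nu+6}_\rho .\]
We obtain the square by setting
\[X_\rho=\hocolim_\sigma B(L_{\sigma,\rho}\rtimes\Phi^\nu_\rho),\qquad
X'_\rho=\hocolim_\sigma B(L_{\sigma,\rho}\rtimes\Psi_{\sigma,\rho}).\]
The left-hand map is $m$-connected by the Key Lemma.

The cube $X'$ is the realization of a simplicial object whose terms are disjoint
unions of cubes, one for each chain $\sigma_0\subseteq\dots\subseteq\sigma_j$. It
suffices to show that each of these is $m$-cocartesian. Such a cube is empty at
$\rho$ unless $\sigma_j\cap I\subseteq\rho$. In that case its value is naturally
equivalent to
\[\prod_{c\in\Omega_\rho/\sigma_0}\bigl(B(A\rtimes M)\cup_{BM}B\Phi_c\bigr).\]
Give $B\Phi_c$ its cell structure as a product of copies of $BM$ indexed by
monomials. We then have a cube of subcomplexes of its last vertex. A cell belongs
to the subcomplex at $\rho$ exactly when $\rho$ contains $\sigma_j\cap I$ and the
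variables from $I$ in the monomials which the cell uses. A cell of dimension at
most $3$ uses at most three monomials, so this involves at most $3\nu+6<|I|$
variables. The homotopy colimit over proper $\rho$ is equivalent to the union of
the subcomplexes, and this union contains the $3$-skeleton.

For the last sentence of the lemma, the left-hand map is surjective on the
homology of total cofibres in degrees $\le m$, and that homology vanishes for
$X'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cubes}]
Now $|I|=140$. By the Hurewicz theorem for universal covers, it suffices to prove
that the colimit $\widetilde\Gamma$ of the $\Gamma^{25}_\rho$ over proper $\rho$
is $\Gamma^{25}_I$, and that the cube $C_*(\Gamma^{25}_\rho;\mathcal M)$ is
$m$-acyclic for $\mathcal M=\Z\Gamma^{25}_I$.

Take fundamental groups in Lemma \ref{factor} with $\nu=19$. This gives a
homomorphism
\[\theta\colon\Gamma^{19}_I=\pi_1X_I\to\pi_1X'_I\cong
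\pi_1\hocolim_{\rho\ne I}X'_\rho\to\widetilde\Gamma\]
which extends the natural maps on the $\Gamma^{19}_\rho$. Two monomials involve at
most $50$ variables, so $\Phi^{25}_I$ is the colimit of the proper
$\Phi^{25}_\rho$ and can be regarded as a subgroup of $\widetilde\Gamma$. By Lemma
\ref{onto}, for any one proper $\rho$ the group $\theta(A^{\Omega_I})$ is
generated by the $\Phi^{19}_I$-conjugates of $A^{\Omega_\rho}$. It is therefore
normalized by $\Phi^{25}_\rho$. Hence
$\widetilde\Gamma=\theta(A^{\Omega_I})\Phi^{25}_I$, and this maps bijectively to
$\Gamma^{25}_I$.

For the homology, let $\nu\in\{1,7,13,19,25\}$. The subgroup $\Gamma^\nu_\rho$ is
normal in $\Gamma^{25}_\rho$. The quotient is a product of copies of $M$, one for
each monomial of degree greater than $\nu$. Let $W^\nu_\rho$ be the tensor product
of their normalized bar resolutions. Let $\mathcal C^\nu$ be the total cofibre of
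the cube
\[\bigl(W^\nu_\rho\otimes\operatorname{Bar}(\Gamma^{25}_\rho)\bigr)
\otimes_{\Gamma^{25}_\rho}\mathcal M,\]
filtered by degree in $W^\nu_\rho$. Each $\mathcal C^\nu$ computes the homology we
want. The projections $\mathcal C^\nu\to\mathcal C^{\nu+6}$ are
quasi-isomorphisms and preserve the filtrations.

The $a$th graded piece of $\mathcal C^\nu$ has one summand for each standard basis
element $w$ of degree $a$ in $W^\nu_I$. Let $I_w$ consist of the variables from
$I$ in the monomials at which $w$ has positive degree. The summand for $w$ is
quasi-isomorphic to the total cofibre of
\[C_*(\Gamma^\nu_\rho;\mathcal M),\qquad I_w\subseteq\rho\subseteq I,\]
shifted up by $a$. The projection either kills $w$, or keeps it and acts on this
summand by the inclusions $\Gamma^\nu_\rho\le\Gamma^{\nu+6}_\rho$.

If $a\le3$ and $\nu\le19$, then $|I\smallsetminus I_w|\ge65>3\nu+6$. So Lemma
\ref{factor}, with $J_0\cup I_w$ in place of $J_0$, shows that the projection is
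zero on the homology of graded pieces in degrees $\le m$. A homology class of
degree at most $m$ in $\mathcal C^1$ has filtration at most $3$, and each of the
four projections lowers its filtration by one. The class therefore vanishes in
$\mathcal C^{25}$, and hence in $\mathcal C^1$.
\end{proof}

\section{From cocartesian cubes to finiteness}

We now let a free abelian group act on $Y$. Inverting polynomials for this purpose
is the device of Baumslag and Remeslennikov. The use of valuations, and the
induction on tensor factors, are modelled on the treatment of metabelian groups in
\cite{Ab2,Bu,GK}.

\begin{notation}\label{torus}
Fix distinct irreducible polynomials $f_1,\dots,f_{279}\in\F_2[x]$, and let
$\Lambda$ be the ring obtained by inverting them. Divide the $280$ places
$f_1,\dots,f_{279},\infty$ into two sets $S_1$ and $S_2$ of size $140$. Taking
divisors identifies $\Lambda^\times$ with the group of divisors of degree zero on
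$S_1\cup S_2$. Let $T_0\le\Lambda^\times$ consist of those having degree zero on
each $S_i$.

For $q\ge1$ put $T=(\Lambda^\times)^q$, a group of units of
$\Lambda^{\otimes q}$. Let $\chi\colon T\to\Z$ be a non-zero homomorphism which
vanishes on $T_0^q$.
\end{notation}

Call a functor $\mathcal G$ from $\F_2$-vector spaces to groups \emph{suitable} if
it preserves direct limits, satisfies the conclusion of Proposition \ref{cubes},
and takes finite spaces to groups of type $\tF_m$.

\begin{lemma}\label{divisors}
If $\mathcal G$ is suitable, then so is
$Y\mapsto\mathcal G(\Lambda\otimes Y)\rtimes T_0$.
\end{lemma}

\begin{proof}
The first two conditions are inherited, the second because Borel constructions
preserve homotopy colimits and connectivity. Let $Y$ be finite. For a divisor
$D=(D_1,D_2)\in\Z^{S_1}\times\Z^{S_2}$, the Riemann--Roch space
\[\mathcal L(D)=\{f\in\F_2(x):\operatorname{div}f+D\ge0\}\subset\Lambda\]
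has dimension $\deg D+1$ whenever $\deg D\ge0$. The space
$B\mathcal G(\Lambda\otimes Y)$ is the homotopy colimit of the spaces
$B\mathcal G(\mathcal L(D)\otimes Y)$ over the directed set defined by
$\deg D_1\ge0$ and $\deg D_2\ge0$.

Let $e$ be the sum of the degrees of all $280$ places. Fix $D_2$, begin with the
$D_1$ satisfying $0\le\deg D_1\le e$, and adjoin the others in order of degree.
When $D_1$ is adjoined, the divisors $D_1-\sum_{s\in\sigma}s$ with
$\varnothing\ne\sigma\subseteq S_1$ are homotopy cofinal among its predecessors,
because every predecessor has a least such divisor above it. Comparing poles and
dimensions shows that the spaces $\mathcal L(D-\sum_{s\in\sigma}s)$,
$\sigma\subseteq S_1$, form a cube of direct sums as in Proposition \ref{cubes}.
So each adjunction is $m$-connected. Repeat the argument with the two indices
exchanged.

It follows that the homotopy colimit over the poset
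\[\{D:0\le\deg D_1\le e,\ 0\le\deg D_2\le e\}\]
has an $m$-connected, $T_0$-equivariant map to $B\mathcal G(\Lambda\otimes Y)$.
The group $T_0$ acts freely on this poset with finitely many orbits of chains. Its
Borel construction on the homotopy colimit has type $\tF_m$ by (F2), and (F1)
finishes the proof.
\end{proof}

An automorphism $\lambda$ of $A$ is \emph{contracting} if
$A=\bigcup_j\lambda^{-j}A_0$ for some finitely generated subgroup $A_0$ with
$\lambda A_0\le A_0$. If $\lambda$ commutes with $M$, it acts on $\Gamma(Y)$,
pointwise on $A(Y)$ and trivially on the polynomials.

\begin{proposition}\label{finite}
Let $(A,M)$ be $m$-admissible, let $\lambda$ be a contracting automorphism of $A$
commuting with $M$, and let $Y$ be a finitely generated
$\Lambda^{\otimes q}$-module. Make $t\in T$ act on $\Gamma(Y)$ as
$\Gamma(t)\lambda^{\kappa\chi(t)}$. Then $\Gamma(Y)\rtimes T$ has type $\tF_m$ for
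all sufficiently large integers $\kappa$.
\end{proposition}

\begin{proof}
Put $\mathcal G(\cdot)=\Gamma(\cdot)\rtimes\langle\lambda\rangle$, with
$\langle\lambda\rangle$ taken to be infinite cyclic. On a finite space, its value
is virtually an ascending HNN extension of a finitely generated nilpotent group.
So $\mathcal G$ is suitable by Proposition \ref{cubes}. Applying Lemma
\ref{divisors} $q$ times, we see that $\mathcal G(Y)\rtimes T_0^q$ has type
$\tF_m$ when $Y$ is free of finite rank over $\Lambda^{\otimes q}$.

Since $\Lambda^{\otimes q}$ is Noetherian, a general $Y$ has a simplicial
resolution $Y_\bullet\to Y$ by free modules of finite rank. As a map of simplicial
vector spaces this is a homotopy equivalence, and functors preserve simplicial
homotopies. Hence $B(\mathcal G(Y)\rtimes T_0^q)$ is equivalent to the realization
of $B(\mathcal G(Y_\bullet)\rtimes T_0^q)$, and has type $\tF_m$ by (F2).

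Consider the group $\Gamma(Y)\rtimes(T\times\langle\lambda\rangle)$, with $T$
acting only through $Y$, and extend $\chi$ to it by zero on the other factors.
This group and the kernel of $\chi$ are both extensions of
$\mathcal G(Y)\rtimes T_0^q$ by finitely generated abelian groups. So both have
type $\tF_m$. By (F3), for large $\kappa$ the character
$t\lambda^j\mapsto\kappa\chi(t)-j$ also has kernel of type $\tF_m$. This kernel is
the group in the statement.
\end{proof}

\section{Soluble groups of type $\tF_3$ with large centre: the construction}

We can now prove the remaining statement.

\begin{theoremb1}
Every finitely generated subgroup $Q$ of $\GL_r(\K)$, where $\K$ has
characteristic $2$, acts on a soluble group $H$ of type $\tF_3$ and derived length
at most $4$ whose centre contains $\Z Q$.
\end{theoremb1}

If $M$ fixes a central subgroup of $A$, the functions with values in that subgroup
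are central in $\Gamma(Y)$. They are still moved by $T$. To remove this action we
shall glue copies of the construction together over a torus with holonomy $T$. We
begin with the pieces to be glued.

Put $k=\Z[\frac12]$. Let $E$ be the free $k$-module on $e_0,e_1,e_2,e_3$. The
group $V=k^3$ acts on $E$ by
\[v\cdot e_0=e_0,\qquad v\cdot e_a=e_a+v_ae_0\quad(a=1,2,3).\]
The group $M_0=\{\pm1\}^3$ acts compatibly, its $a$th generator changing the signs
of $e_a$ and $v_a$.

Give $\R^h$, $h\ge1$, its usual cubical cell structure with vertex set $\Z^h$.
Attach three copies of the triple $(E,V,M_0)$ to each vertex. For a cell $c$, let
$E_c$ be the tensor product of all the copies of $E$ at its vertices. For a finite
set $\Pi$ of vertices, let $V_\Pi$ and $M_\Pi$ be the products of the copies of
$V$ and $M_0$ at $\Pi$. If $\Pi$ contains the vertices of $c$, then
$V_\Pi\rtimes M_\Pi$ acts on $E_c$, the factors at other vertices acting
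trivially.

Let $\lambda$ multiply $V_\Pi$ by $2$. On $E_c$, let it multiply a basis tensor
having $j$ factors different from $e_0$ by $2^{p-j}$, where $p=3\cdot2^h+1>j$. For
$c\subseteq c'$, tensoring with copies of $e_0$ gives an inclusion
$E_c\to E_{c'}$ which commutes with all these actions.

\begin{lemma}\label{local}
Let $c_1,\dots,c_l$, $l\ge0$, be distinct cells with vertices in $\Pi$, and let
\[A=(E_{c_1}\oplus\dots\oplus E_{c_l})\rtimes V_\Pi .\]
Then $\lambda$ is a contracting automorphism of $A$ commuting with $M_\Pi$. The
pair $(A,M_\Pi)$ is $2$-admissible, and it is $3$-admissible if all the $c_i$ have
dimension $h$.
\end{lemma}

\begin{proof}
The group $A$ is nilpotent. For the first assertion, take $A_0$ to be the subgroup
with integer coordinates.

Write $\mathcal H_a(j)=H_a(V;E^{\otimes j})^{M_0}$, and let $u_1,u_2,u_3$ be the
basis of $V$. We claim that
\[\mathcal H_0(1)=\mathcal H_0(3)=\mathcal H_1(2)=0,\]
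and that $\mathcal H_0(2)$ is free on the classes of $e_a\otimes e_a$ for
$a=1,2,3$.

A basis tensor is fixed by $M_0$ when each of $e_1,e_2,e_3$ occurs an even number
of times. For $j=1$ or $3$, such a tensor contains $e_0$ and omits some $e_b$ with
$b\ge1$. It is the image under $u_b-1$ of the tensor obtained by replacing one
$e_0$ by $e_b$. So $\mathcal H_0(1)=\mathcal H_0(3)=0$.

For $j=2$ we may replace $V$ by $\Z^3$, since the coefficients are a unipotent
$k$-module. The homology is computed, $M_0$-equivariantly, by the Koszul complex
of the operators $u_a^{1/2}-u_a^{-1/2}$. Each of these acts on $E\otimes E$ as the
derivation which sends $e_a$ to $e_0$ and kills the other basis vectors. The fixed
part of the complex has the following bases and boundaries in low degrees, where
$a,b\ge1$ and $a\ne b$:
\[\begin{array}{lll}
\text{degree }0:& e_0\otimes e_0,\quad e_a\otimes e_a,&\\
\text{degree }1:& y_a=u_a\otimes e_a\otimes e_0,\quad
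z_a=u_a\otimes e_0\otimes e_a&\mapsto\ e_0\otimes e_0,\\
\text{degree }2:& (u_a\wedge u_b)\otimes e_a\otimes e_b&\mapsto\ z_b-y_a .
\end{array}\]
The graph joining $y_a$ to $z_b$ for $a\ne b$ is a hexagon, hence connected. This
proves the claim.

By the Lyndon--Hochschild--Serre spectral sequence, we must consider the
$k$-modules
\[\textstyle H_a\bigl(V_\Pi;\bigwedge^b(E_{c_1}\oplus\dots\oplus E_{c_l})\bigr),
\qquad1\le a+b\le m,\]
and show that $M_\Pi$ fixes no non-zero element. For $b=0$ this holds because the
coordinates of $V_\Pi$ carry independent characters. For $b\ge1$, the coefficients
decompose into direct summands of tensor products of $b$ of the $E_{c_i}$. The
fixed part of the homology of such a product is computed by a tensor product of
complexes, one for each copy of $V$.

If some vertex lies in an odd number of the $b$ cells, then three of these
complexes have no homology in degree $0$. The tensor product then has none in
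degrees $a\le2$. This covers $b=1$, and $b=2$ with two different cells. It also
covers $b=3$ when the cells have dimension $h$: among the cells occurring an odd
number of times, take the lexicographically least vertex.

There remains $\bigwedge^2E_c$, with $a\le1$. By the claim and the K\"unneth
formula, the fixed part of $H_1(V_\Pi;E_c\otimes E_c)$ is zero, and the fixed part
of $H_0$ is spanned by symmetric tensors. So the antisymmetric summand contributes
nothing.
\end{proof}

\begin{proof}[Proof of Theorem B1]
We first choose the module $Y$. Let $b_1,\dots,b_s\in\K$ be the matrix entries of
a finite non-empty symmetric generating set of $Q$. Adjoin indeterminates
$z_j,z'_j$ to $\K$ and consider the $q=3s$ elements
\[z_j,\qquad z'_j,\qquad z_j+z'_j+b_j .\]
The values of $f_1,\dots,f_{279}$ at these elements are pairwise coprime
non-constant polynomials over $\K$. So evaluation maps $\Lambda^{\otimes q}$ onto
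a domain $\mathcal O$ containing the $b_j$. It embeds $T$ in $\mathcal O^\times$
as a subgroup meeting $\K^\times$ trivially.

Let $Y$ be the module of $r\times r$ matrices over $\mathcal O$, with $Q$ acting
by left multiplication. Then $T$ acts freely on $Y\smallsetminus\{0\}$, and
$Q\times T$ acts freely on the orbit of the identity matrix. The module $k(Y)$ of
locally constant functions $Y^*\to k$ has a basis consisting of the characters
$(-1)^y$, $y\in Y$. It is therefore the permutation module on $Y$.

Identify $T$ with $\Z^h$. Call a translate of $\{0,1,2,3\}^h$ a \emph{box}. Up to
translation, Lemma \ref{local} provides only finitely many groups $A$ for which
$\Pi$ is a box. Choose $\kappa$ so that Proposition \ref{finite} holds for all of
them, with each value of $m$ allowed by that lemma. Choose also a homomorphism
$\varepsilon\colon T\to\{\pm1\}$ which is non-trivial on $\ker\chi$.

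Let $P$ be the group $\Gamma(Y)$ formed from the pair $(V^3,M_0^3)$ belonging to a
single vertex. Make $t\in T$ act on $P$ as in Proposition \ref{finite}, and on
each $E_c(Y)=k(Y)\otimes E_c$ by the same formula multiplied by $\varepsilon(t)$.
The group $Q$ acts on all of these through $Y$, commuting with $T$. Put
\[\mathcal P=\{(g_a)\in P^{\Z^h}:g_{a+4t}=t(g_a)\text{ for all }a,t\in\Z^h\},
\qquad H_0=\mathcal P\rtimes T,\]
where $T$ acts coordinatewise. Each $E_c(Y)$ is an $H_0$-module, on which $(g_a)$
acts through its coordinates at the vertices of $c$.

Form the cochain complex
\[C^j=\bigoplus_{\dim c=j}E_c(Y),\]
whose coboundary is the sum of the inclusions $E_c\to E_{c'}$ with the incidence
signs. For $t\in T$, let $\delta_t$ carry $E_c(Y)$ to $E_{c+4t}(Y)$ by translating
the cell and applying $t$. By the definition of $\mathcal P$, the maps $\delta_t$
commute with $H_0$. They also commute with $Q$ and with the coboundary. Let
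$\mathcal F_j$ be the coinvariants of $C^{h-j}$ under all the $\delta_t$. Thus
$\mathcal F_j$ has one summand $E_c(Y)$ for each $(h-j)$-cell of the torus
$\R^h/4\Z^h$. Define
\[\mathcal E=\operatorname{coker}(\mathcal F_1\to\mathcal F_0),\qquad
H=\mathcal E\rtimes H_0 .\]
Then $Q$ acts on $H$. Since $\mathcal P$ is metabelian, $H$ is soluble of derived
length at most $4$.

Next we compute the homology of $\mathcal F$. Identify basis tensors along the
inclusions $E_c\to E_{c'}$. As a complex of abelian groups, $C^*$ splits into one
summand for each class of basis tensors.

If the tensor has a factor other than $e_0$, its summand is $k(Y)$ tensored with
the cochains on the cells containing a certain fixed cell. This cochain complex is
a tensor product of $h$ complexes, each of the form $0\to\Z$ or a split injection
$\Z\to\Z^2$. So it has cohomology only in degree $h$. The $\delta_t$ permute these
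summands freely.

The remaining summand is $k(Y)\otimes C^*_{\mathrm c}(\R^h)$. The compactly
supported cochains, read downwards from degree $h$, form a free resolution of $\Z$
over the translation group. So this summand contributes $H_*(T;k(Y))$, where the
permutation action is twisted by $t\mapsto\varepsilon(t)2^{p\kappa\chi(t)}$. The
elements of $Y\smallsetminus\{0\}$ span a free $kT$-module. On the line belonging
to $0\in Y$ some element of $T$ acts as $-1$, so this line has no homology.

We conclude that $\mathcal F$ is a resolution of $\mathcal E$, and that
$\mathcal E$ contains the group of coinvariants $k(Y)_T$. The group $\mathcal P$
acts trivially on this subgroup because $V$ and $M_0$ fix $e_0$, and $T$ acts
trivially by definition. So it is central in $H$. The orbit of the identity matrix
contributes a copy of $kQ\supset\Z Q$.

It remains to show that $H$ has type $\tF_3$. Take at most three distinct cells of
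the torus. Each coordinate circle has four edges, so one of its open edges is
missed by the projections of all these cells. The cells therefore lift to cells
$c_i$ whose vertices lie in a common box $\Pi$. Restriction to $\Pi$ is a
$T$-equivariant isomorphism $\mathcal P\cong P^\Pi$. Hence
\[\Bigl(\bigoplus_iE_{c_i}(Y)\Bigr)\rtimes H_0\]
is the group $\Gamma(Y)\rtimes T$ for the pair $(A,M_\Pi)$ of Lemma \ref{local},
except for the sign $\varepsilon$. That sign disappears in a subgroup of index
$2$. By the choice of $\kappa$, the displayed group has type $\tF_2$, and it has
type $\tF_3$ if all the cells have dimension $h$.

For a finite family of $H_0$-modules $X_\alpha$, the $m$-skeleton of
$\prod BX_\alpha$ lies in the union of the subproducts with at most $m$ factors.
This union is their homotopy colimit. By (F1) and (F2), the group
$(\bigoplus X_\alpha)\rtimes H_0$ has type $\tF_m$ provided that the same is true
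for every subfamily with at most $m$ members. Thus $\mathcal F_0\rtimes H_0$ has
type $\tF_3$ and $(\mathcal F_0\oplus\mathcal F_1)\rtimes H_0$ has type $\tF_2$.
Also, every $\mathcal F_j$ is a finitely generated $H_0$-module.

Finally, let $\mathcal E_\bullet$ be the simplicial $H_0$-module associated with
$\mathcal F$ by the Dold--Kan correspondence. Then $\mathcal E_0=\mathcal F_0$,
$\mathcal E_1=\mathcal F_0\oplus\mathcal F_1$, and $\mathcal E_2$ is finitely
generated. So $\mathcal E_j\rtimes H_0$ has type $\tF_{3-j}$ for $j\le3$. Since
$\mathcal F$ resolves $\mathcal E$, the space $BH$ is equivalent to the
realization of $B(\mathcal E_\bullet\rtimes H_0)$. It has type $\tF_3$ by (F2).
\end{proof}

\section{Dimensions above three}

The argument does not decide whether a soluble group of type $\tF_m$ must have
$m$-tame $\Sigma^c$ when $m\ge4$. Two steps are tied to dimension three.
Proposition \ref{cover} controls only the $3$-skeleton of the Postnikov stage $W$,
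and Lemma \ref{local} excludes invariant homology classes only up to degree $3$.
On the other hand, Kropholler's theorem shows that no soluble group of type
$\tF_\infty$ maps onto $\mathcal B$. We leave open whether there is a largest $m$
for which some soluble group of type $\tF_m$ does so.

\end{document}
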